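\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof That the Existence of $\omega$-Chains Is Decidable\\
for Transitive Mixed Linear Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dang and Ibarra that one can decide
whether a transitive relation, definable in the additive theory of the reals
and integers, has an $\omega$-chain. The points that precede some member of a
chain form a set in which every point has a successor. This set is defined by
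the formula of the relation itself, with one side of each comparison replaced
by a threshold. Quantifying over the thresholds turns the problem into a single
first-order sentence. The only decision procedures assumed are the classical
quantifier eliminations for linear arithmetic over the integers and over the
reals.
\end{abstract}

\section{Introduction}\label{intro}

For several classes of infinite-state systems, reachability between
configurations can be described in the additive theory of the reals and
integers. Timed automata are one such class \cite{CJ99}, and they remain so when
reversal-bounded counters and a free counter are added \cite{D01}. A safety
property of such a system is then a sentence of a decidable theory. A liveness
property, however, speaks about an infinite sequence, as in
\begin{quote}
``Some execution visits infinitely many configurations in which the clocks
$x_1,x_2$ and the counter $y$ satisfy $x_1+x_2<y$.''
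\end{quote}
Can this property also be turned into a sentence of the theory?

Dang and Ibarra \cite{DI02} showed that it can. The property asks for an
infinite path, or \emph{$\omega$-chain}, of a transitive definable relation, and
their main theorem (Theorem~2 of \cite{DI02}) states that the existence of such
a chain is decidable. This paper gives a simpler proof of that theorem in its
full generality.

We approach the problem by looking for a set instead of a sequence. Given an
$\omega$-chain of a transitive relation $R$, let $S$ be the set of points that
are related to all sufficiently late members of the chain. By transitivity, $S$
contains the chain, so every point of $S$ has a successor in $S$. Conversely,
any nonempty set with this last property contains an $\omega$-chain. It remains
to quantify over $S$ in first-order logic. Now $R(\va,\vb)$ is a Boolean
combination of comparisons $f(\va)>g(\vb)$. As $\vb$ runs through a subsequence
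on which $g$ is monotonic, such a comparison settles down to the condition that
$f(\va)$ lies in a fixed ray. So $S$ is determined by finitely many rays, and
one can quantify over their endpoints.

The earlier proofs known to us analyze the chain itself. The proof in
\cite{DI02} puts $R$ into disjunctive normal form, removes mod constraints,
assigns one of five modes to each term, and passes to a single disjunct by a
pigeon-hole argument. That disjunct need not be transitive, so a chain has to be
rebuilt from conditions on limits. This is done once for the reals, with nine
combinations of modes, and once for the integers, with five.
Bergstr\"a\ss er, Ganardi, Lin and Zetzsche \cite{BGLZ24} (see also
\cite{LBGLZ25}) obtain the theorem by eliminating the Ramsey quantifier, which
asserts the existence of an infinite clique. They split disjunctions by Ramsey's
theorem, treat integer and real constraints separately, and show that a clique
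can be found inside a sequence of the form
$\va-\frac1k\mathbf{d}_c+k\mathbf{d}_\infty$. Their longer argument also gives
a polynomial-time elimination for existential formulas, which ours does not.
The arguments of Schmerl and Simpson \cite{SS82}, for one integer variable, and
of To and Libkin \cite{TL08}, for automatic relations, do not cover real
variables. The proof below needs no Ramsey argument on disjuncts, no case
analysis on modes, and no rates of growth or convergence. Once quantifiers are
eliminated, it treats reals and integers alike, and the step from the criterion
back to a chain is immediate.

Two of the ingredients are known ideas. Sets in which every point has a
successor are the recurrent sets of Gupta et al.\ \cite{GHMRX08}, who search for
them with templates in order to prove non-termination. A complete family of
such sets for a different class of relations, linear constraint loops over the
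reals, appears in the recent preprint \cite{Loops26}. That limits of a definable
family over the reals are again definable is known in model theory as
definability of types \cite{vdD86,MS94}. Our Lemma~\ref{limit} is an elementary
linear counterpart, which we prove directly. What we add is the observation
that, for a transitive relation, these limits form a complete template for
recurrent sets.

Section~\ref{prelim} fixes the terminology and, to keep the paper
self-contained, proves the standard normal form from which \cite{DI02} also
starts. Sections~\ref{tech} and~\ref{chains} contain the whole new proof.
Sections~\ref{strong} and~\ref{appl}, which the main theorem does not need,
treat relations that are not transitive and two verification problems.
Section~\ref{concl} concludes.

\section{Preliminaries}\label{prelim}

A \emph{mixed linear constraint} is a formula
$\sum_i p_ix_i+\sum_j q_jy_j\sim c$, where the $x_i$ are real variables, the
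$y_j$ are integer variables, $p_i,q_j,c$ are integers, and $\sim$ is $=$ or $>$.
\emph{Mixed formulas} are built from these constraints by Boolean operations and
quantification over variables of either sort. A mixed formula is \emph{dense} if
all its variables are real, and \emph{Presburger} if all are integer. A function
is \emph{definable} if its graph is given by a mixed formula.

We use two classical facts. In both, coefficients are integers, and an equation
$s=c$ is written as $\neg(s>c)\land\neg(-s>-c)$.
\begin{itemize}
\item Every dense formula can be effectively rewritten as an equivalent Boolean
combination of inequalities $\sum_i p_ix_i>c$ in its free variables
(Fourier--Motzkin elimination; see also \cite{FR75}).
\item Every Presburger formula can be effectively rewritten as an equivalent
Boolean combination of inequalities $\sum_j q_jy_j>c$ and \emph{mod constraints}
$\sum_j q_jy_j\equiv_d c$, with $d>0$, in its free variables \cite{P29}.
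\end{itemize}
They combine into the following result, which is due to Weispfenning
\cite{W99}. The argument given here is the usual one (compare
\cite{BGLZ24,FL26}).

\begin{theorem}\label{sep}
Every mixed formula can be effectively rewritten as an equivalent Boolean
combination of strict linear inequalities in the fractional parts of its free
variables, and of strict linear inequalities and mod constraints in their
integral parts. In particular, the truth of a mixed formula without free
variables is decidable.
\end{theorem}

\begin{proof}
Call a formula \emph{split} if it is a finite disjunction of formulas
$\alpha\land\beta$ with $\alpha$ Presburger and $\beta$ dense. Up to
equivalence, split formulas are effectively closed under Boolean operations.
They are also closed under $\exists$, because $\exists$ distributes over the
disjunction and its variable occurs in at most one of $\alpha$ and $\beta$.

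In the given formula, replace each real variable, free or bound, by $z+u$, where
$z$ ranges over $\ZZ$ and $u$ over $[0,1)$. Each constraint becomes
$L+F\sim c$, where $L$ is a linear combination of integer variables and $F$ is a
linear combination of the variables $u$. We have $|F|\le N$, where $N$ is the
sum of the absolute values of the coefficients of $F$. Since $c-L$ is an
integer,
\begin{align*}
L+F=c &\iff \bigvee_{j=-N}^{N}(L=c-j\land F=j),\\
L+F>c &\iff L>c+N\ \lor\bigvee_{j=-N}^{N}(L=c-j\land F>j).
\end{align*}
So every constraint, and hence the whole formula, can be made split. Now apply
the two facts above to each $\alpha$ and each $\beta$.
\end{proof}

Let $D=\RR^m\times\ZZ^n$. Its elements are called \emph{points} and are written
$\va,\vb,\vc$.

\begin{definition}
A \emph{mixed linear relation} is a binary relation $R$ on $D$ given by a mixed
formula. It is \emph{transitive} if $R(\va,\vb)$ and $R(\vb,\vc)$ always imply
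$R(\va,\vc)$. A sequence of points $\va^0,\va^1,\dots$ is an
\emph{$\omega$-chain} of $R$ if $R(\va^k,\va^{k+1})$ for all $k$, and a
\emph{strong $\omega$-chain} if $R(\va^j,\va^k)$ for all $j<k$.
\end{definition}

The points of a chain need not be distinct. When $R$ is transitive, every
$\omega$-chain is strong.

\section{A Technical Lemma}\label{tech}

Let $R$ be a mixed linear relation. We first move its two arguments to opposite
sides of each constraint.

\begin{lemma}\label{form}
One can compute a Boolean function $B$ and definable functions
$f_i,g_i\colon D\to\RR$, $1\le i\le r$, such that for all points $\va,\vb$,
\begin{equation}\label{eqR}
R(\va,\vb)\iff B\bigl(f_1(\va)>g_1(\vb),\ \dots,\ f_r(\va)>g_r(\vb)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{sep}, $R$ is a Boolean combination of conditions
$P(\va)+Q(\vb)>c$ and $P(\va)+Q(\vb)\equiv_d c$, where $P$ and $Q$ are linear in
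the integral or fractional parts of the coordinates, and are integer-valued in
the second case. The first condition is $P(\va)>c-Q(\vb)$. The second is
$f(\va)=g(\vb)$ for $f=P\bmod d$ and $g=(c-Q)\bmod d$; that is, neither
$f(\va)>g(\vb)$ nor $-f(\va)>-g(\vb)$. All these functions are definable, since
integral parts, fractional parts and remainders modulo $d$ are.
\end{proof}

We fix this representation of $R$.

\begin{definition}
A \emph{ray} is an upward closed subset of $\RR$. For a tuple of rays
$\J=(J_1,\dots,J_r)$, the set $S_\J\subseteq D$ is given by
\begin{equation}\label{eqS}
\va\in S_\J\iff B\bigl(f_1(\va)\in J_1,\ \dots,\ f_r(\va)\in J_r\bigr).
\end{equation}
\end{definition}

By the completeness of $\RR$, a ray is $\emptyset$, $\RR$, $(c,\infty)$ or
$[c,\infty)$ for some real $c$. The rays are therefore exactly the sets
\[
\{\,t\in\RR : e=1\ \lor\ (e=2\land t>c)\ \lor\ (e=3\land t\ge c)\,\},
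\qquad c\in\RR,\ e\in\ZZ .
\]
Hence $\J$ can be represented by $r$ real and $r$ integer variables, and
``$\va\in S_\J$'' is a mixed formula in $\va$ and these variables. In
particular, mixed formulas can quantify over $\J$.

In the next lemma, how large $k$ has to be may depend on $t$ or $\va$.

\begin{lemma}\label{limit}
For every infinite sequence of points, there are a subsequence
$\vb^0,\vb^1,\dots$ and a tuple of rays $\J$ with the following properties.
\begin{enumerate}
\item[(a)] For each $i$ and each $t\in\RR$, the equivalence
$t>g_i(\vb^k)\Leftrightarrow t\in J_i$ holds for all large $k$.
\item[(b)] For each point $\va$, the equivalence
$R(\va,\vb^k)\Leftrightarrow\va\in S_\J$ holds for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every sequence of reals has a nondecreasing or a nonincreasing subsequence.
Using this $r$ times, choose $\vb^0,\vb^1,\dots$ so that each $g_i(\vb^k)$ is
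nondecreasing or nonincreasing in $k$. For fixed $i$ and $t$, the truth value of
$t>g_i(\vb^k)$ then changes at most once as $k$ grows. Let $J_i$ be the set of
those $t$ for which its final value is true. This set is upward closed, and (a)
holds. For (b), apply (a) with $t=f_i(\va)$ for $i=1,\dots,r$. For all large
$k$, the arguments of $B$ in (\ref{eqR}), with $\vb=\vb^k$, have the same truth
values as those in (\ref{eqS}).
\end{proof}

\section{The Existence of $\omega$-chains for Transitive Relations}
\label{chains}

Call a set $S\subseteq D$ \emph{recurrent} if for every $\va\in S$ there is a
$\vb\in S$ with $R(\va,\vb)$.

\begin{lemma}\label{key}
Let $R$ be a transitive mixed linear relation. A point $\va^0$ starts an
$\omega$-chain of $R$ iff there is a tuple of rays $\J$ such that $S_\J$ is
recurrent and contains $\va^0$.
\end{lemma}

\begin{proof}
($\Rightarrow$). Let $\va^0,\va^1,\dots$ be an $\omega$-chain, and take the
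subsequence $\vb^0,\vb^1,\dots$ and the tuple $\J$ from Lemma~\ref{limit}. For
each $j$, transitivity gives $R(\va^j,\vb^k)$ for all large $k$, so
$\va^j\in S_\J$ by (b). Thus $S_\J$ contains $\va^0$ and every $\vb^k$. If $\va$
is any point of $S_\J$, then (b) gives $R(\va,\vb^k)$ for some $k$. So $S_\J$ is
recurrent.

($\Leftarrow$). Start at $\va^0$ and keep choosing a successor in $S_\J$.
\end{proof}

The main theorem follows at once.

\begin{theorem}[Dang and Ibarra \cite{DI02}]\label{main}
There is an algorithm that, given a transitive mixed linear relation $R$,
decides whether $R$ has an $\omega$-chain.
\end{theorem}

\begin{proof}
Compute the representation (\ref{eqR}), and from it the mixed formula
\begin{equation}\label{eqW}
W_R(\vc):\qquad
\exists\J\,\Bigl(\vc\in S_\J\ \land\
\forall\va\in S_\J\ \exists\vb\in S_\J\ R(\va,\vb)\Bigr).
\end{equation}
By Lemma~\ref{key}, $W_R$ defines the set of points that start an
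$\omega$-chain. So $R$ has an $\omega$-chain iff $\exists\vc\,W_R(\vc)$ is true,
and this is decidable by Theorem~\ref{sep}.
\end{proof}

For instance, let $R(a,b)$ be the transitive relation $0>-b\land a>2b$. Here
$S_\J=\{a: 0\in J_1\land a\in J_2\}$. Over $D=\RR$, the chain
$1,\frac13,\frac19,\dots$ gives $J_1=[0,\infty)$ and $J_2=(0,\infty)$, and hence
the recurrent set $(0,\infty)$. Over $D=\ZZ$, a nonempty recurrent set would
consist of positive integers, and its least element would have no successor in
it. So there the sentence $\exists c\,W_R(c)$ is false.

\section{The Existence of Strong $\omega$-chains for Arbitrary Relations}
\label{strong}

Without transitivity, the existence of an $\omega$-chain is undecidable, since
$R$ may encode one step of a two-counter machine \cite{DI02}. The methods of
\cite{DI02,BGLZ24} still decide whether there is a \emph{strong}
$\omega$-chain. We show that this generality is not lost in the simplification.

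Let $R$ be any mixed linear relation, in the form (\ref{eqR}). A point $\vb$
\emph{matches $\J$ on} a set $T\subseteq\RR$ if
$t>g_i(\vb)\Leftrightarrow t\in J_i$ for all $t\in T$ and all $i$.

\begin{lemma}\label{clique}
$R$ has a strong $\omega$-chain iff
\begin{equation}\label{eqC}
\exists\J\ \forall t_1,\dots,t_{2r}\in\RR\ \exists\vb\in S_\J\
\bigl(\vb\text{ matches }\J\text{ on }\{t_1,\dots,t_{2r}\}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
($\Rightarrow$). Apply Lemma~\ref{limit} to the strong chain. Since
$R(\vb^j,\vb^k)$ for all $j<k$, every $\vb^j$ lies in $S_\J$ by (b). By (a),
$\vb^k$ matches $\J$ on any given finite set once $k$ is large.

($\Leftarrow$). Take $\J$ from (\ref{eqC}), and let $T\subseteq\RR$ be finite.
For each $i$, select the least element of $T\cap J_i$ and the greatest element
of $T\setminus J_i$, where these exist. At most $2r$ numbers are selected, and a
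point that matches $\J$ on them matches $\J$ on all of $T$. So for every finite
$T$, some point of $S_\J$ matches $\J$ on $T$. For $k=0,1,\dots$ in turn, choose
$\va^k\in S_\J$ matching $\J$ on $\{f_i(\va^j):1\le i\le r,\ j<k\}$. For $j<k$,
comparing (\ref{eqR}) with (\ref{eqS}) shows that $R(\va^j,\va^k)$ is equivalent
to $\va^j\in S_\J$, which is true.
\end{proof}

Since (\ref{eqC}) is a mixed formula without free variables, Theorem~\ref{sep}
gives the following.

\begin{theorem}
There is an algorithm that, given a mixed linear relation, decides whether it
has a strong $\omega$-chain.
\end{theorem}

\section{Applications}\label{appl}

Following \cite{DI02}, a \emph{mixed linear counter system} is a transition
system whose configurations are points and whose one-step relation $\tau$ and
reachability relation $\T$ are both given as mixed linear relations. Control
states are coded as integers. After adding the identity, we may assume that $\T$
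is reachability in zero or more steps.

Let $I$ and $P$ be sets of configurations given by mixed formulas, and let
$l_1,\dots,l_p$ be affine functions with integer coefficients. The
\emph{liveness problem} asks whether some infinite execution from $I$ visits $P$
infinitely often. The \emph{uniform boundedness problem} asks whether each $l_i$
is bounded above on the set of all configurations that lie on infinite
executions from $I$. The first problem was solved in \cite{DI02}. The second is
question (**), left open there. It can also be answered with the elimination
theorem of \cite{BGLZ24}. Both answers can be read off formula (\ref{eqW}).

\begin{corollary}
The liveness problem and the uniform boundedness problem are decidable for mixed
linear counter systems.
\end{corollary}

\begin{proof}
Let $\T^+(\va,\vb)$ be $\exists\vc\,(\tau(\va,\vc)\land\T(\vc,\vb))$, which is
reachability in one or more steps, and let $R(\va,\vb)$ be
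$\T^+(\va,\vb)\land P(\vb)$. Both are transitive mixed linear relations.
Liveness holds iff $\exists\va\,(I(\va)\land W_R(\va))$. A configuration $\vb$
starts an infinite execution iff $W_{\T^+}(\vb)$. So uniform boundedness holds
iff
\[
\exists h\ \forall\va\,\forall\vb\
\Bigl(I(\va)\land\T(\va,\vb)\land W_{\T^+}(\vb)\ \to\
\bigwedge_{i=1}^{p}l_i(\vb)\le h\Bigr).
\]
Both sentences are decidable by Theorem~\ref{sep}.
\end{proof}

\section{Conclusions}\label{concl}

We have shown that a transitive mixed linear relation has an $\omega$-chain
exactly when one of the sets $S_\J$ is nonempty and recurrent, and that this is
a first-order condition. Beyond quantifier elimination, the proof uses two
properties of the real line: every sequence has a monotonic subsequence, and
every nonempty set that is bounded below has an infimum.

Our concern has been decidability. We have not rederived the running-time
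estimate that follows the theorem in \cite{DI02}, nor the much better bounds of
\cite{BGLZ24}. Formula (\ref{eqW}) contains a quantifier alternation, and it
would be interesting to know whether an equally short argument can produce an
existential formula of polynomial size.

\end{document}
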